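\documentclass[10pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\csch}{csch}
\newcommand{\R}{\mathbb R}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1}\enspace}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.6em}
\title{A variational proof of closed bifurcation loops for gravity waves\\ with two layers of constant vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider periodic gravity waves on two layers of equal density and different constant vorticities. Fan, Mao and Wang proved that, near a collision of two positive roots of the dispersion relation, the two bifurcating laminar flows lie on a small closed curve of waves. The decisive step is the sign of a cubic coefficient, which they obtained by a computer-assisted analysis of a polynomial with $1001$ terms. We give a short proof that needs no computer and covers the same range of parameters. At the collision the Hessian of the energy is nonnegative, so the coefficient is determined by a minimum over second-order corrections. One explicit trial wave shows that this minimum is negative. We then recover the asymptotic ellipse, the four stagnation points, and the identification of the loop with the global branch.
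\end{abstract}

\section{Introduction}

This paper concerns steady periodic gravity waves on a homogeneous fluid whose vorticity takes one constant value above an unknown streamline and another below it. The period and the areas of the two layers are held fixed. When the current reverses inside the upper layer, the fundamental mode can bifurcate from two different laminar flows, which merge as the lower shear increases. Fan, Mao and Wang \cite{FMW} showed that, shortly before they merge, these flows are joined by a closed curve of waves. Our aim is to prove their theorem by an argument that can be checked by hand.

Waves with discontinuous vorticity were constructed by Constantin and Strauss \cite{CS11}, and waves with a critical layer by Wahl\'en \cite{Wahlen}. Martin and Matioc \cite{MM} obtained local branches with stagnation points for two layers of constant vorticity. Global branches were studied in \cite{CSV} for one layer and in \cite{DMSW} for two layers between rigid walls. The loop theorem is due to \cite{FMW}, and we know of no other proof of it.

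The difficulty lies in one sign. After a Lyapunov--Schmidt reduction the nonlaminar waves satisfy, to leading order, $(\lambda-\lambda^*)^2+\Theta\tau^2=\varepsilon^2$, where $\lambda$ measures the flux and $\tau$ the amplitude. This is a closed curve only if $\Theta>0$. In \cite{FMW} the Stokes expansion is carried to third order and $\Theta$ is expressed through a polynomial in four variables with $1001$ terms. Three substitutions turn it into polynomials with between $11\,122$ and $46\,866$ terms, whose signs are certified by computer.

We do not calculate $\Theta$. The waves are critical points of an energy, and $\Theta$ is a negative multiple of the quartic coefficient of the reduced energy. At the collision this coefficient is a minimum over all second-order corrections to the linear wave, so any correction bounds it from above. We take one for which the surface is a pure cosine and the lower layer carries a single harmonic. The resulting bound has three terms, and its sign follows in a few lines. The variational formulation also shortens the linear theory, since it involves only a Dirichlet problem in each layer and a symmetric $2\times2$ matrix for each mode.

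Several ingredients come from earlier work. The energy is the two-layer form of the functional in \cite[Appendix~B]{CSV}; such principles go back to Friedrichs, see also \cite{CSS}. Variational Lyapunov--Schmidt reduction is classical, and is applied to waves with constant vorticity in \cite{BBMM}. A matrix of boundary values like ours appears in \cite{FMW2} for a density jump. The convexity of the dispersion relation and the passage from the sign of $\Theta$ to the loop follow the plan of \cite{FMW}, and the discussion of stagnation points follows \cite{Wahlen,FMW}. What is new is the use of the minimum principle, Lemma~\ref{lem:min}, together with the trial wave of Section~\ref{sec:sign}. No result of \cite{FMW} is used in the proofs.

\subsection{The free-boundary problem}

Let $g>0$, $0<d<h$ and $H=h-d$. The bed is $\mathcal B=\{y=-h\}$, the interface is $\mathcal I=\{y=b(x)\}$ and the surface is $\mathcal S=\{y=\eta(x)\}$, with $-h<b<\eta$. They bound the lower layer $\Omega^-$ and the upper layer $\Omega^+$. Writing $[f]=f^+-f^-$ on $\mathcal I$, we consider
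\begin{equation}\label{eq:model}
\begin{aligned}
&\Delta\psi^+=\Omega_1\ \text{ in }\Omega^+,\qquad \Delta\psi^-=\Omega_2\ \text{ in }\Omega^-,\\
&\psi^+=0\ \text{ on }\mathcal S,\qquad \psi^\pm=m_1\ \text{ on }\mathcal I,\qquad \psi^-=m_1+m_2\ \text{ on }\mathcal B,\\
&|\nabla\psi^+|^2+2gy=Q\ \text{ on }\mathcal S,\qquad [\nabla\psi]=0\ \text{ on }\mathcal I .
\end{aligned}
\end{equation}
If the period is $2\pi/k$, replacing $(x,y,\psi,g)$ by $(kx,ky,k^2\psi,kg)$ makes it $2\pi$. This multiplies the quantities $\lambda,\tau,\Theta$ defined below by $k^2,k,k^2$ and does not affect our statements. We therefore take $k=1$, and write $\av f$ for the mean over a period.

Fix $\alpha\in(0,1)$. A \emph{wave} is an even periodic solution of \eqref{eq:model} of class $C^{3,\alpha}$ in each closed layer, with $\av\eta=0$, $\av b=-d$ and $\nabla\psi\ne0$ on $\mathcal S\cup\mathcal I$. We map each layer onto $(\R/2\pi\mathbb Z)\times[0,1]$ by a change of variables that is affine in $y$. Waves are compared through $m_1,m_2,Q$ and the $C^{3,\alpha}$ norms of $\eta$, $b$ and the transformed stream functions. The \emph{amplitude} $\tau$ is the coefficient of $\cos x$ in $\zeta=b+d$. A wave is \emph{positively oriented} if its vertical velocity is
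\[
V=-\psi_x=\rho(x,y)\,(y+h)\sin x
\]
with $\rho$ continuous and positive on each closed layer. This gives all the strict nodal inequalities required in \cite[Section~6.2]{FMW}.

\subsection{Laminar flows and positive modes}

Put $J=\Omega_2-\Omega_1$. For $\sigma>0$ there is a laminar flow with $\eta=\zeta=0$ and
\[
\Psi^+(y)=-\sigma y+\tfrac12\Omega_1y^2,\qquad \Psi^-(y)=\Psi^+(y)+\tfrac12J(y+d)^2 .
\]
Its velocities at the surface and the interface, and its fluxes, are
\[
s=-\sigma,\qquad W=-\sigma-\Omega_1d,\qquad m_1^0(\sigma)=\sigma d+\tfrac12\Omega_1d^2,\qquad m_2^0(\sigma)=H(\sigma+\Omega_1d)+\tfrac12\Omega_2H^2 .
\]
(Our $W$ is $W_I$ in \cite{FMW}.) The \emph{flux parameter} $\lambda>0$ of a wave is defined by $m_2=m_2^0(\sqrt\lambda)$, so that $\lambda=\sigma^2$ for a laminar flow. When $W\ne0$, the mode-one profile $\varphi$ and the dispersion function $D$ are given by
\begin{equation}\label{eq:mode}
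\begin{gathered}
\varphi=\sinh(y+h)\ \text{ on }[-h,-d],\qquad \varphi''=\varphi\ \text{ on }(-d,0),\qquad [\varphi]=0,\quad [\varphi']=-\frac JW\varphi(-d),\\
D(\lambda)=s^2\varphi'(0)-(g+\Omega_1s)\varphi(0).
\end{gathered}
\end{equation}
In this paper a \emph{positive root} is a zero of $D$ at which $s<0<W$ and $\varphi>0$ on $(-h,0]$.

Let $\mu$ be one of $\Omega_1,\Omega_2,h,d,g$, the others being fixed. A \emph{nondegenerate fold} is a point $(\lambda^*,\mu_0)$ at which $D=D_\lambda=0$, $D_{\lambda\lambda}\neq0$ and $D_\mu\ne0$. (The nonresonance of higher modes, also assumed in \cite{FMW}, holds automatically at a positive root.) With derivatives taken at the fold, set
\begin{equation}\label{eq:eps}
\varepsilon=\bigl|2D_\mu(\mu-\mu_0)/D_{\lambda\lambda}\bigr|^{1/2}.
\end{equation}
On the \emph{two-root side}, where $D_\mu(\mu-\mu_0)/D_{\lambda\lambda}<0$, there are two nearby simple roots $\lambda_\pm=\lambda^*\pm\varepsilon+O(\varepsilon^2)$. Write the branch bifurcating from $\lambda_\pm$ as $\lambda=\lambda_\pm+\lambda_2^{(\pm)}\tau^2+O(\tau^4)$. The \emph{fold coefficient} is the common limit
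\begin{equation}\label{eq:Thetadef}
\Theta=\lim_{\mu\to\mu_0}\lambda_2^{(\pm)}(\lambda_\mp-\lambda_\pm).
\end{equation}

Finally, a \emph{graph continuation} through a simple root is a continuous curve of waves $\mathcal R(r)$, $r\in\R$, with the following properties.
\begin{enumerate}[label=\textup{(C\arabic*)},leftmargin=3em,nosep]
\item $\mathcal R(0)$ is the laminar flow at the root, and $\mathcal R(r)$ is nonlaminar for small $r\ne0$.
\item $\mathcal R$ is locally injective and has an analytic reparametrization near each $r$.
\item $\mathcal R$ is periodic, or else its image lies in no compact set of waves with $\lambda>0$.
\end{enumerate}
These are properties of the curve supplied by analytic global bifurcation theory \cite{BT,CSV}, which is the curve considered in \cite[Section~6]{FMW}.

\subsection{Main results}

The next two statements contain Theorems~1.3 and~1.4 of \cite{FMW}.

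\begin{theorem}\label{thm:loop}
Let $(\lambda^*,\mu_0)$ be a nondegenerate fold at a positive root. Then the limit \eqref{eq:Thetadef} exists and $\Theta>0$. There is a neighbourhood of the laminar flow at the fold in which the following holds for $\mu$ close to $\mu_0$.
\begin{enumerate}
\item On the two-root side, the nonlaminar waves and the laminar flows at $\lambda_\pm$ form a simple closed analytic curve $\mathcal K_\mu$. At $\mu_0$ and on the other side, all waves are laminar.
\item Uniformly on $\mathcal K_\mu$,
\[
(\lambda-\lambda^*)^2+\Theta\tau^2=\varepsilon^2\bigl(1+O(\varepsilon)\bigr),\qquad\text{and}\qquad \max_{\mathcal K_\mu}|\tau|=\frac{\varepsilon}{\sqrt\Theta}\bigl(1+O(\varepsilon^2)\bigr).
\]
\item The waves on $\mathcal K_\mu$ with $\tau<0$ are positively oriented, and those with $\tau>0$ are their translates by $\pi$. Suppose that the laminar velocity at the fold vanishes at $y_c^+\in(-d,0)$ and at $y_c^-\in(-h,-d)$. Then each nonlaminar wave on $\mathcal K_\mu$ has exactly four stagnation points per period, all nondegenerate. For $\tau<0$ they are
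\[
\begin{array}{lcc}
 & x=0 & x=\pi\\
\text{in }\Omega^+,\text{ near }y_c^+ & \text{centre} & \text{saddle}\\
\text{in }\Omega^-,\text{ near }y_c^- & \text{saddle} & \text{centre},
\end{array}
\]
and for $\tau>0$ the columns are exchanged.
\item $\mathcal K_\mu$ is the image of the graph continuation through either root.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:all}
For all $g,k,\Omega_1,h,d$, every positive double root is a nondegenerate fold for $\mu=\Omega_2$, and $\Theta>0$ there. If two positive roots exist for some $\Omega_2$, then there is $\Omega_2^*>\Omega_1$ such that there are two simple positive roots for $\Omega_1<\Omega_2<\Omega_2^*$, one double positive root for $\Omega_2=\Omega_2^*$, and none for $\Omega_2>\Omega_2^*$. As $\Omega_2$ decreases through $\Omega_2^*$, the pair appears together with the loop of Theorem~\ref{thm:loop}.
\end{theorem}

The further results of \cite{FMW} on branches far from the fold are not considered here.

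Section~\ref{sec:energy} introduces the energy and Section~\ref{sec:linear} studies its Hessian. Section~\ref{sec:reduce} contains the reduction and the minimum principle. The sign of $\Theta$ is established in Section~\ref{sec:sign}, and the two theorems are deduced in Section~\ref{sec:loops}.

\section{The graph problem and its energy}\label{sec:energy}

From now on $s<0<W$, so that $a:=-\Omega_1>0$. We use the total flux as a parameter, because the problem is then variational. Let
\[
X=(C^{3,\alpha}_{e,0})^2\times\R,\qquad Y=(C^{2,\alpha}_{e,0})^2\times\R,\qquad (F\,|\,v)=\av{F_1\eta}+\av{F_2\zeta}+F_3\nu
\]
for $F\in Y$ and $v=(\eta,\zeta,\nu)\in X$. The subscripts indicate even periodic functions of mean zero. For small $v$, let $\psi^\pm$ solve the Dirichlet problems in the first two lines of \eqref{eq:model} with
\begin{equation}\label{eq:flux}
m_1=m_1^0(\sigma)+\nu,\qquad m_2=m_2^0(\sigma)-\nu,\qquad\text{so that}\qquad \sqrt\lambda=\sigma-\nu/H .
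\end{equation}
Since $m_1+m_2$ determines $\sigma$, each wave near a laminar flow corresponds to a unique pair $(\sigma,v)$.

On the fixed strips the Laplacian becomes a uniformly elliptic operator without zeroth-order term, whose coefficients depend analytically on $(\mu,v)$ in $C^{1,\alpha}$. For such an operator the Dirichlet problem with source in $C^{1,\alpha}$ and boundary values in $C^{3,\alpha}$ is uniquely solvable in $C^{3,\alpha}$ \cite[Theorems~6.14 and~6.19]{GT}. Inversion of bounded operators is analytic. Hence the transformed $\psi^\pm$ are analytic functions of $(\sigma,\mu,v)$ with values in $C^{3,\alpha}$.

Let $\mathsf Pf=f-\av f$. With double integrals taken over one period, define the analytic maps
\begin{align*}
E(\sigma,\mu,v)&=\frac1{2\pi}\iint_{\Omega^+}\bigl(\tfrac12|\nabla\psi|^2+\Omega_1\psi\bigr)+\frac1{2\pi}\iint_{\Omega^-}\bigl(\tfrac12|\nabla\psi|^2+\Omega_2\psi\bigr)-\tfrac12g\av{\eta^2}-E_0(\sigma,\mu),\\
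F(\sigma,\mu,v)&=\Bigl(-\mathsf P\bigl(\tfrac12|\nabla\psi^+|^2\big|_{\mathcal S}+g\eta\bigr),\ \ \tfrac12\mathsf P\bigl[|\nabla\psi|^2\bigr],\ \ -\av{(1+\zeta'^2)[\psi_y]}\Bigr)\in Y,
\end{align*}
where $E_0$ is chosen so that $E(\sigma,\mu,0)=0$. Note that $F(\sigma,\mu,0)=0$. The differences $u^\pm=\psi^\pm-\Psi^\pm$ are harmonic, with
\begin{equation}\label{eq:udata}
u^+=-s\eta-\tfrac12\Omega_1\eta^2\ \text{ on }\mathcal S,\qquad u^\pm=\nu-W\zeta-\tfrac12\Omega_{1,2}\zeta^2\ \text{ on }\mathcal I,\qquad u^-=0\ \text{ on }\mathcal B .
\end{equation}

\begin{lemma}\label{lem:energy}
For small $v$, the derivative of $E$ in $v$ is $(F\,|\,\cdot\,)$, and $F=0$ exactly when $\psi$ is a wave. Moreover, with $R_{c,\Omega}(f)=\frac12c\,\Omega f^2+\frac16\Omega^2f^3$,
\begin{equation}\label{eq:E}
E=\frac1{4\pi}\sum_\pm\iint_{\Omega^\pm}|\nabla u^\pm|^2-\av{\tfrac12g\eta^2+R_{s,\Omega_1}(\eta)+R_{W,\Omega_2}(\zeta)-R_{W,\Omega_1}(\zeta)} .
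\end{equation}
\end{lemma}

\begin{proof}
Consider a layer in which $\Delta\psi=\Omega$, with $\psi$ equal to a constant $m$ on its upper boundary $y=f(x)$. There $\psi_x=-f'\psi_y$, so $|\nabla\psi|^2=(1+f'^2)\psi_y^2$, and the variation of $\psi$ is $\delta m-\psi_y\delta f$. By Green's formula this boundary contributes
\[
\av{(\tfrac12|\nabla\psi|^2+\Omega m)\delta f+(\psi_y-f'\psi_x)(\delta m-\psi_y\delta f)}=-\av{\tfrac12|\nabla\psi|^2\delta f}+\delta m\av{(1+f'^2)\psi_y}
\]
to $\delta E$, where we used $\av{\delta f}=0$. A lower boundary contributes with the opposite sign, and nothing varies on the bed. Summation gives $\delta E=(F\,|\,\delta v)$.

The equation $F_1=0$ is Bernoulli's condition for some constant $Q$. If $F_2=0$, then $(1+\zeta'^2)[\psi_y](\psi_y^++\psi_y^-)$ is constant on $\mathcal I$. The last factor is close to $2W>0$, so $[\psi_y]$ has the sign of this constant everywhere. Thus $F_3=0$ forces $[\psi_y]=0$, and then $[\nabla\psi]=0$. The converse is clear.

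For \eqref{eq:E}, integrate in each layer the identity
\[
\tfrac12|\nabla\psi|^2+\Omega\psi=\tfrac12|\nabla u|^2-\tfrac12\Psi'^2+\partial_y(\Psi'\psi).
\]
The last term gives $0$ on $\mathcal S$, $m_1J\av\zeta=0$ on $\mathcal I$, and a constant on $\mathcal B$. The middle term gives a constant and the terms $R$, because $\frac12\int_0^f(c+\Omega y)^2dy=\frac12c^2f+R_{c,\Omega}(f)$.
\end{proof}

\section{The linearization and the dispersion relation}\label{sec:linear}

\subsection{Fourier modes}

Let $L=\partial_vF(\sigma,\mu,0)$, which is symmetric for $(\cdot\,|\,\cdot)$ by Lemma~\ref{lem:energy}, and put
\[
\gamma=\frac{g+\Omega_1s}{s^2}=\frac g{\sigma^2}+\frac a\sigma>0,\qquad j=\frac JW,\qquad K=\coth H .
\]
To first order in $v$, the function $u$ is harmonic in the flat layers and takes the values $\sigma\eta$, $\nu-W\zeta$, $0$ at $y=0,-d,-h$. Write $\sigma\eta=\sum A_n\cos nx$ and $-W\zeta=\sum B_n\cos nx$. The quadratic part of \eqref{eq:E} gives
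\begin{equation}\label{eq:hess}
(Lv\,|\,v)=\Bigl(\frac1d+\frac1H\Bigr)\nu^2+\frac12\sum_{n\ge1}(A_n,B_n)M_n(A_n,B_n)^\top,
\end{equation}
where
\begin{equation}\label{eq:form}
(A,B)M_n(A,B)^\top=\min_\phi\int_{-h}^0(\phi'^2+n^2\phi^2)\,dy-\gamma A^2-jB^2 .
\end{equation}
The minimum is over $\phi\in H^1(-h,0)$ with $\phi(0)=A$, $\phi(-d)=B$ and $\phi(-h)=0$. It is attained when $\phi''=n^2\phi$ in each layer, so
\[
M_n=\begin{pmatrix}n\coth nd-\gamma&-n\csch nd\\-n\csch nd&n\coth nd+n\coth nH-j\end{pmatrix}.
\]

\begin{lemma}\label{lem:L}
The operator $L:X\to Y$ is Fredholm of index zero, and $M_n-M_1$ is positive definite for $n\ge2$.
\end{lemma}

\begin{proof}
The second assertion is immediate from \eqref{eq:form}. By \eqref{eq:hess}, $L$ acts on the $n$th cosine coefficients of $(\eta,\zeta)$ as $SM_nS$, where $S=\operatorname{diag}(\sigma,-W)$. This is the sum of $\operatorname{diag}(\sigma^2n,2W^2n)$, a constant matrix, and a matrix that is exponentially small in $n$. Hence $L-\operatorname{diag}(\sigma^2|\partial_x|,2W^2|\partial_x|,1)$ is bounded on $X$, and so is compact from $X$ to $Y$. Finally, $|\partial_x|:C^{3,\alpha}_{e,0}\to C^{2,\alpha}_{e,0}$ is an isomorphism, by Privalov's theorem that the periodic Hilbert transform is bounded on H\"older spaces \cite[Chapter~III, \S13]{Zygmund}.
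\end{proof}

\subsection{Positive roots}

The function $\gamma$ is decreasing and convex in $\sigma$. Therefore $\mathcal J=\{\sigma\in(0,ad):\gamma<\coth d\}$ is either empty or an interval with $\gamma=\coth d$ at its left end and $W=0$ at its right end. On $\mathcal J$ define the Schur complement
\[
\kappa=\frac{\det M_1}{\coth d-\gamma}=\coth d+K-\frac JW-\frac{\csch^2d}{\coth d-\gamma}.
\]
Primes on $\kappa$ and $\gamma$ denote derivatives in $\sigma$.

\begin{lemma}\label{lem:roots}
\leavevmode
\begin{enumerate}
\item On $\mathcal J$, $D$ is a positive analytic multiple of $\kappa$. The positive roots are the zeros of $\kappa$ in $\mathcal J$.
\item At a positive root $(Lv\,|\,v)\ge0$, with equality only on $\ker L=\R w$, where $w=(e\cos x,\cos x,0)$ and $e<0$.
\item If $J\le0$ then $\kappa'>0$ on $\mathcal J$, and if $J>0$ then $\kappa''<0$ on $\mathcal J$.
\item At a positive double root,
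\begin{equation}\label{eq:fold}
J=\Bigl(a+\frac{2g}\sigma\Bigr)e^2>0 .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A=\varphi(0)$ and $B=\varphi(-d)=\sinh H$. Then \eqref{eq:mode} gives
\[
M_1(A,B)^\top=\bigl(\varphi'(0)-\gamma A,\ -[\varphi']-jB\bigr)^\top=(D/\sigma^2,\,0)^\top .
\]
Eliminating $A$ yields $D=\sigma^2\sinh d\,\sinh H\,\det M_1$. At a root, $(\coth d-\gamma)A=B\csch d$, so $A>0$ exactly when $\sigma\in\mathcal J$. By the maximum principle, $A>0$ is equivalent to $\varphi>0$ on $(-h,0]$. This proves (i).

At a positive root $M_1$ is singular and has a positive diagonal entry. It is therefore positive semidefinite, with kernel spanned by $(A,B)$. Now (ii) follows from \eqref{eq:hess} and Lemma~\ref{lem:L}, with $e$ determined by $\sigma e/(-W)=A/B$.

Since $W=ad-\sigma$,
\[
\kappa'=-\frac J{W^2}+\frac{2g+a\sigma}{\sigma^3}\Bigl(\frac{\csch d}{\coth d-\gamma}\Bigr)^2 ,
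\]
which is positive for $J\le0$. For $J>0$ the term $-J/W$ has negative second derivative. The function $(\coth d-\gamma)^{-1}$ is convex, being the reciprocal of a positive concave function. This proves (iii). At a root the quotient in parentheses equals $A/B=-\sigma e/W$, so $\kappa'=0$ is \eqref{eq:fold}.
\end{proof}

\section{The reduced equation near a fold}\label{sec:reduce}

Fix a positive double root $\lambda^*$ at $\mu=\mu_0$. Let $Z\subset X$ be the hyperplane on which $\zeta$ has no $\cos x$ term, and let $\Pi:Y\to Y$ delete the $\cos x$ term of the second component. Thus $\Pi F=0$ means that $(F\,|\,\cdot\,)$ vanishes on $Z$. At the fold, $\Pi L:Z\to\Pi Y$ has index zero by Lemma~\ref{lem:L} and is injective by Lemma~\ref{lem:roots}(ii). By the analytic implicit function theorem, for nearby $(\sigma,\mu)$ and small $\tau$ the equation $\Pi F=0$ has a unique small solution $v(\sigma,\mu,\tau)$ of amplitude $\tau$, and this solution is analytic. Uniqueness shows that $v(\sigma,\mu,0)=0$, and that replacing $\tau$ by $-\tau$ translates $v$ by $\pi$.

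The reduced energy $\mathcal E(\sigma,\mu,\tau)=E(\sigma,\mu,v(\sigma,\mu,\tau))$ is therefore even in $\tau$. Its derivative $\mathcal E_\tau=(F\,|\,v_\tau)$ is half of the deleted coefficient, so the waves are given by $\mathcal E_\tau=0$. At $\tau=0$ the vector $v_\tau$ is the critical point of \eqref{eq:hess} among vectors of amplitude one. It has only a first mode, with $B_1=-W$ and $A_1=B_1\csch d/(\coth d-\gamma)$, and at the fold it equals $w$. Consequently
\[
\mathcal E=\tfrac14W^2\kappa\,\tau^2+q(\sigma,\mu)\,\tau^4+O(\tau^6).
\]
We write $q^*$ for the value of $q$ at the fold.

\begin{lemma}\label{lem:G}
Near the fold the waves are parametrized analytically by the solutions of $\tau\,G(\lambda,\mu,\tau^2)=0$, and the laminar ones are those with $\tau=0$. Here $G(\lambda,\mu,T)$ is analytic, $G(\lambda,\mu,0)=W^2\kappa$, and at the fold
\begin{equation}\label{eq:Theta}
\Theta:=\frac{2G_T}{G_{\lambda\lambda}}=\frac{64\lambda^*q^*}{W^2\kappa''}.
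\end{equation}
\end{lemma}

\begin{proof}
We have $2\mathcal E_\tau/\tau=W^2\kappa+8q\tau^2+O(\tau^4)$, an analytic function of $(\sigma,\mu,\tau^2)$. The component $\nu$ of $v$ is even in $\tau$ and vanishes at $\tau=0$. Hence \eqref{eq:flux} can be solved for $\sigma=\sqrt\lambda+O(\tau^2)$, analytically in $(\lambda,\mu,\tau^2)$. Substituting this into $2\mathcal E_\tau/\tau$ defines $G$. At the fold $\kappa=\kappa'=0$, so $G_T=8q^*$ and $G_{\lambda\lambda}=W^2\kappa''/(4\lambda^*)$.
\end{proof}

We shall see in Section~\ref{sec:loops} that \eqref{eq:Theta} agrees with \eqref{eq:Thetadef}. Since $\kappa''<0$, we have to prove that $q^*<0$. The following principle allows us to do so without solving the second-order equations.

\begin{lemma}\label{lem:min}
At the fold, for every $v_2\in Z$,
\[
E(\tau w+\tau^2v_2)=\mathcal Q(v_2)\,\tau^4+O(\tau^5)\qquad\text{with}\qquad \mathcal Q(v_2)\ge q^* .
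\]
\end{lemma}

\begin{proof}
Expand $E(v)=\frac12(Lv\,|\,v)+E_3(v)+E_4(v)+\cdots$ in homogeneous terms. We have $Lw=0$, and $E_3(w)=0$ because translation by $\pi$ reverses $w$. Along any curve $\tau w+\tau^2v_2+O(\tau^3)$, the energy is therefore $\mathcal Q(v_2)\tau^4+O(\tau^5)$, where
\[
\mathcal Q(v_2)=\tfrac12(Lv_2\,|\,v_2)+E_3'(w)v_2+E_4(w).
\]
The solution of $\Pi F=0$ has the form $\tau w+\tau^2w_2+O(\tau^3)$ with $w_2\in Z$, so $q^*=\mathcal Q(w_2)$. At order $\tau^2$ the equation $\Pi F=0$ says that $(Lw_2\,|\,\cdot\,)+E_3'(w)$ vanishes on $Z$. Hence
\[
\mathcal Q(v_2)-q^*=\tfrac12\bigl(L(v_2-w_2)\,\big|\,v_2-w_2\bigr)\ge0 .\qedhere
\]
\end{proof}

\section{The sign of the nonlinear coefficient}\label{sec:sign}

In this section all quantities are evaluated at the positive double root, and $t=\tanh d$. We rescale the profile so that it corresponds to $w$. It is then negative on $(-h,0]$, and
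\begin{equation}\label{eq:phi}
\varphi(0)=\sigma e,\qquad p:=\varphi'(0)=\gamma\sigma e,\qquad \varphi(-d)=-W,\qquad \varphi'(-d^-)=-KW,\qquad \varphi'(-d^+)=J-KW .
\end{equation}
Since $pe=(a+g/\sigma)e^2$, the fold relation \eqref{eq:fold} gives
\begin{equation}\label{eq:theta}
J=2pe+\Omega_1e^2,\qquad \theta:=\frac{pe}J\in\bigl(\tfrac12,1\bigr).
\end{equation}

\subsection{A trial wave}

Set $z=(2KW-\Omega_2)/(4W)$. In Lemma~\ref{lem:min} we choose $v_2=(0,z\cos2x,-Wz)$, that is,
\begin{equation}\label{eq:trial}
\eta=\tau e\cos x,\qquad \zeta=\tau\cos x+\tau^2z\cos2x,\qquad \nu=-\tau^2Wz .
\end{equation}
We approximate the corresponding functions $u^\pm$ by the harmonic functions
\[
\tilde u^-=\tau\varphi(y)\cos x,\qquad 
\tilde u^+=\tau\varphi(y)\cos x-\frac J4\tau^2\Bigl(1+\frac{\cosh(2y+d)}{\cosh d}\cos2x\Bigr),
\]
where in each layer $\varphi$ is continued analytically beyond the flat boundaries.

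These functions satisfy the boundary conditions \eqref{eq:udata} up to $O(\tau^3)$ in $C^1$. Indeed, there is no error on the bed, and the terms of order $\tau$ agree by \eqref{eq:phi}. Since $1+\cos2x=2\cos^2x$, the terms of order $\tau^2$ are all multiples of $\cos^2x$, with the following coefficients.
\[
\begin{array}{lcc}
\toprule
 & \tilde u & u\\
\midrule
\mathcal S & pe-\frac12J & -\frac12\Omega_1e^2\\[2pt]
\mathcal I,\text{ from below} & -KW & -2Wz-\frac12\Omega_2\\[2pt]
\mathcal I,\text{ from above} & (J-KW)-\frac12J & -2Wz-\frac12\Omega_1\\
\bottomrule
\end{array}
\]
The entries agree in the first row by \eqref{eq:theta}, and in the other two by the choice of $z$.

\subsection{Boundary expansion of the energy}

One calculation serves for the surface and for both sides of the interface.

\begin{lemma}\label{lem:bdry}
Let $f=\tau f_1\cos x+\tau^2f_2\cos2x$, and let $\tilde u=\tau\varphi(y)\cos x+\tau^2(C+\chi(y)\cos2x)$ be harmonic near $y=y_0$. Suppose that, for some constants $c,\Omega,C'$,
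\[
r:=\tau^2C'-cf-\tfrac12\Omega f^2-\tilde u(x,y_0+f)=O(\tau^3).
\]
Then
\[
\Lambda:=\av{\int_{y_0}^{y_0+f}\tfrac12|\nabla\tilde u|^2\,dy+r\,(\tilde u_y-f'\tilde u_x)\big|_{y=y_0+f}-R_{c,\Omega}(f)}
=-\tfrac14c\,\Omega f_1^2\,\tau^2+\Lambda_4\tau^4+O(\tau^5),
\]
where, with $\varphi$, $\varphi'$ and $\chi$ evaluated at $y_0$,
\begin{equation}\label{eq:Lambda}
\Lambda_4=\tfrac1{16}f_1\varphi\,(f_1\varphi'+8\chi)-\tfrac18f_2\bigl(\varphi^2+(\varphi'+\Omega f_1)^2\bigr)-\tfrac14c\,\Omega f_2^2 .
\end{equation}
\end{lemma}

\begin{proof}
Use $\varphi''=\varphi$ and expand about $y_0$. For $y-y_0=O(\tau)$,
\[
\tfrac12|\nabla\tilde u|^2=\tfrac12\tau^2(\varphi^2\sin^2x+\varphi'^2\cos^2x)+\tau^2\varphi\varphi'(y-y_0)+\tau^3(2\varphi\chi\sin x\sin2x+\varphi'\chi'\cos x\cos2x)+O(\tau^4).
\]
On $y=y_0+f$ we have $\tilde u_y-f'\tilde u_x=\tau\varphi'\cos x+O(\tau^2)$ and
\[
r=-\tau^3\Bigl(\bigl((\varphi'+\Omega f_1)f_2+f_1\chi'\bigr)\cos x\cos2x+\tfrac12f_1^2\varphi\cos^3x\Bigr)+O(\tau^4).
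\]
The means of $\cos^2x\cos2x$, $-\sin^2x\cos2x$ and $\cos x\sin x\sin2x$ all equal $\frac14$, and $\av{\cos^4x}=\frac38$. The terms of order $\tau^3$ have mean zero. Up to $O(\tau^5)$, the three terms of $\Lambda$ are therefore
\begin{gather*}
\tau^4\Bigl(\tfrac18f_2(\varphi'^2-\varphi^2)+\tfrac14f_1^2\varphi\varphi'+\tfrac14f_1(2\varphi\chi+\varphi'\chi')\Bigr),\\
-\tau^4\Bigl(\tfrac14\varphi'\bigl((\varphi'+\Omega f_1)f_2+f_1\chi'\bigr)+\tfrac3{16}f_1^2\varphi\varphi'\Bigr),\qquad
-\tfrac14c\,\Omega f_1^2\tau^2-\tau^4\Bigl(\tfrac14c\,\Omega f_2^2+\tfrac18\Omega^2f_1^2f_2\Bigr).
\end{gather*}
Adding them gives \eqref{eq:Lambda}.
\end{proof}

\begin{proposition}\label{prop:bound}
At every positive double root,
\begin{equation}\label{eq:bound}
\frac{16\,q^*}{J^2}\le t-\frac{1+4z^2}{j}-\frac{\theta(2-\theta)}{\gamma}.
\end{equation}
\end{proposition}

\begin{proof}
\step{Step 1. The Dirichlet principle.}
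In each layer of the trial wave \eqref{eq:trial}, extend the boundary values of $u-\tilde u$ to a function $r$ that is affine in $y$. Then $\nabla r=O(\tau^3)$. Since $u$ and $\tilde u$ are harmonic,
\[
\iint|\nabla u|^2\le\iint|\nabla(\tilde u+r)|^2=\iint|\nabla\tilde u|^2+2\oint r\,\partial_n\tilde u+O(\tau^6).
\]
Split the integral of $|\nabla\tilde u|^2$ into an integral over the flat layer and signed integrals between the flat and the displaced boundaries. Then \eqref{eq:E} gives
\begin{equation}\label{eq:split}
E\le\frac1{4\pi}\iint_{\text{flat layers}}|\nabla\tilde u|^2-\tfrac14ge^2\tau^2+\Lambda^{\mathcal S}+\Lambda^--\Lambda^++O(\tau^6).
\end{equation}
Here $\Lambda^{\mathcal S}$, $\Lambda^-$ and $\Lambda^+$ are the quantities of Lemma~\ref{lem:bdry} for the surface and for the lower and upper sides of the interface. Their data are
\[
\begin{array}{lccccccc}
\toprule
 & c&\Omega&f_1&f_2&\varphi&\varphi'&\chi\\
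\midrule
\Lambda^{\mathcal S}& s&\Omega_1&e&0&\sigma e&p&-J/4\\
\Lambda^-&W&\Omega_2&1&z&-W&-KW&0\\
\Lambda^+&W&\Omega_1&1&z&-W&J-KW&-J/4\\
\bottomrule
\end{array}
\]

\step{Step 2. The coefficients.}
With $\chi=-\frac14J\cosh(2y+d)/\cosh d$, the first term on the right of \eqref{eq:split} is
\[
\frac{\tau^2}4\int_{-h}^0(\varphi'^2+\varphi^2)\,dy+\frac{\tau^4}4\int_{-d}^0(\chi'^2+4\chi^2)\,dy .
\]
The second integral equals $\chi\chi'\big|_{-d}^0=\frac14J^2t$, so this term contributes $\frac1{16}J^2t$ at order $\tau^4$. By \eqref{eq:form}, the terms of order $\tau^2$ in \eqref{eq:split} add up to $\frac12\tau^2(Lw\,|\,w)=0$.

At the surface, $pe=\theta J$ and $\sigma e^2=\theta J/\gamma$, so
\[
\Lambda_4^{\mathcal S}=\frac{\sigma e^2}{16}(pe-2J)=-\frac{J^2}{16}\,\frac{\theta(2-\theta)}\gamma .
\]
At the interface, $\varphi$ and $\varphi'+\Omega f_1$ take the same values on both sides. The middle term of \eqref{eq:Lambda} therefore cancels, and
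\[
\Lambda_4^--\Lambda_4^+=-\frac{WJ}{16}-\frac{WJz^2}4=-\frac{J^2}{16}\,\frac{1+4z^2}j .
\]
The sum of these three contributions is an upper bound for $\mathcal Q(v_2)$, and Lemma~\ref{lem:min} gives \eqref{eq:bound}.
\end{proof}

\subsection{The sign of the fold coefficient}

\begin{theorem}\label{thm:sign}
At every positive double root, $q^*<-\frac1{16}J^2(1-\tanh d)$. In particular, the number $\Theta$ in \eqref{eq:Theta} is positive.
\end{theorem}

\begin{proof}
Put $N=1+4z^2$, so that $N\ge\max(1,4z)$. By \eqref{eq:bound} it suffices to show that
\begin{equation}\label{eq:goal}
\frac Nj+\frac{\theta(2-\theta)}\gamma>1 .
\end{equation}
Both terms are positive, and $\theta(2-\theta)>\frac34$ by \eqref{eq:theta}. Let $\ell=\varphi'(-d^+)/\varphi(-d)=K-j$. Solving $\varphi''=\varphi$ in the upper layer, we find
\[
\frac{\varphi(0)}{\varphi(-d)}=(1+\ell t)\cosh d,\qquad \gamma=\frac{\varphi'(0)}{\varphi(0)}=\frac{\ell+t}{1+\ell t}.
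\]
Both quantities are positive, so $1+\ell t>0$ and $\ell>-t>-1$. Moreover, $\Omega_2=J-a$ gives
\[
N\ge4z=2K-j+\frac aW>j+2\ell .
\]
If $\ell\ge0$, then $N/j>1$ and \eqref{eq:goal} holds. If $\ell<0$, then $j<N+2\le3N$, and $\gamma<1$ because $(1+\ell t)-(\ell+t)=(1-\ell)(1-t)>0$. The left side of \eqref{eq:goal} then exceeds $\frac13+\frac34>1$.

Finally $\kappa''<0$ by Lemma~\ref{lem:roots}(iii),(iv), so $\Theta>0$.
\end{proof}

\begin{remark}
For comparison, take $g=1$ and $(\Omega_1,h,d)=(-1,5,3)$. At the fold tabulated in \cite[Section~5]{FMW}, formulas \eqref{eq:Theta} and \eqref{eq:bound} give a lower bound for $\Theta$ of about $0.76$. The value computed there is $0.935\ldots$
\end{remark}

\section{Small loops and their continuation}\label{sec:loops}

\begin{proof}[Proof of Theorem~\ref{thm:loop}]
Until the end of Step~1, $\Theta$ denotes the positive number \eqref{eq:Theta}.

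\step{Step 1. The closed curve.}
Since $G_T=8q^*\ne0$, the equation $G(\lambda,\mu,T)=0$ is locally equivalent to $T=\Sigma(\lambda,\mu)$ with $\Sigma$ analytic. The function $G(\lambda,\mu,0)$ is a nonvanishing multiple of $D$. At the fold, therefore,
\[
\Sigma=\Sigma_\lambda=0,\qquad \Sigma_{\lambda\lambda}=-\frac2\Theta,\qquad \Sigma_\mu=-\frac2\Theta\,\frac{D_\mu}{D_{\lambda\lambda}} .
\]
Thus $\Sigma(\cdot,\mu)$ has a nondegenerate maximum at a point $\lambda_c(\mu)=\lambda^*+O(\varepsilon^2)$. By \eqref{eq:eps} the maximum value is $\Sigma_c(\mu)=\pm\varepsilon^2/\Theta+O(\varepsilon^4)$, with the plus sign on the two-root side. Taylor's formula gives
\[
\Sigma(\lambda,\mu)=\Sigma_c(\mu)-\xi^2,\qquad \xi=(\lambda-\lambda_c)\,\beta(\lambda,\mu),
\]
where $\beta$ is analytic and equals $\Theta^{-1/2}$ at the fold. So $\xi$ is an analytic coordinate in place of $\lambda$, and the nonlaminar waves are the solutions with $\tau\ne0$ of
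\[
\xi^2+\tau^2=\Sigma_c(\mu).
\]
There are none at $\mu_0$ or on the side where $\Sigma_c<0$. On the two-root side this equation defines a circle, whose two points with $\tau=0$ are the roots $\lambda_\pm$. The wave depends analytically on $(\lambda,\tau)$, and $(\lambda,\tau)$ depends analytically on the wave. Hence the circle gives an embedded closed curve $\mathcal K_\mu$, which proves (i).

On the circle $\lambda-\lambda^*$ and $\tau$ are $O(\varepsilon)$, so $\Theta\xi^2=(\lambda-\lambda^*)^2+O(\varepsilon^3)$. Together with $\max|\tau|=\sqrt{\Sigma_c}$, this proves (ii). Finally,
\[
1/\lambda_2^{(\pm)}=\Sigma_\lambda(\lambda_\pm,\mu)=\mp2\varepsilon/\Theta+O(\varepsilon^2),\qquad \lambda_\mp-\lambda_\pm=\mp2\varepsilon+O(\varepsilon^2).
\]
So the limit \eqref{eq:Thetadef} exists and equals \eqref{eq:Theta}.

\step{Step 2. Orientation and stagnation points.}
On the fixed strips $V=-u_x$ is an analytic function of $(\lambda,\mu,\tau)$ with values in $C^{2,\alpha}$, and it vanishes for $\tau=0$. As $\mu\to\mu_0$, it follows that $V/\tau\to\varphi(y)\sin x$ in $C^2$, uniformly on the nonlaminar part of $\mathcal K_\mu$. Here $\varphi$ is normalized as in \eqref{eq:phi}. The function $V$ vanishes on $x=0$, on $x=\pi$ and on the bed. For functions with these zeros, division by $(y+h)\sin x$ is bounded from $C^2$ to $C^0$ on each strip. Hence
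\begin{equation}\label{eq:V}
V=\tau\,\tilde\rho\,(y+h)\sin x ,
\end{equation}
where $\tilde\rho$ is continuous on each closed layer and uniformly close to the strictly negative function $\varphi(y)/(y+h)$. The waves with $\tau<0$ are thus positively oriented. Those with $\tau>0$ are their translates, by Section~\ref{sec:reduce}.

Suppose now that both critical heights exist. Then $\Omega_1<0<\Omega_2$, and the laminar velocity is negative on $\mathcal S$ and $\mathcal B$ and positive on $\mathcal I$. Near the fold $\psi_y$ has the same signs on these curves, while $\psi^+_{yy}<0<\psi^-_{yy}$. So $\psi_y$ has exactly one zero on each vertical segment of each layer, and this zero is interior and near $y_c^\pm$. By \eqref{eq:V}, a stagnation point of a nonlaminar wave must lie on $x=0$ or $x=\pi$, where $\psi_x=\psi_{xy}=0$. There are therefore exactly four. For $\tau<0$, \eqref{eq:V} shows that $\psi_{xx}=-V_x$ is negative on $x=0$ and positive on $x=\pi$. Comparing with the signs of $\psi_{yy}^\pm$, we obtain the table in (iii).

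\step{Step 3. The graph continuation.}
A periodic parametrization of $\mathcal K_\mu$ starting at either root satisfies (C1)--(C3). Conversely, let $\mathcal R$ satisfy these conditions, and let $I\ni0$ be the largest interval that it maps into $\mathcal K_\mu$. This interval is closed, and it contains a neighbourhood of $0$ by (C1) and (i). Suppose that $I$ has a finite endpoint. In an analytic parametrization of $\mathcal R$ near that endpoint, $\tau^2-\Sigma(\lambda,\mu)$ is analytic and vanishes on one side, hence on both. Every nearby wave with $\tau^2=\Sigma$ lies on $\mathcal K_\mu$, which contradicts the maximality of $I$. Thus $\mathcal R$ stays in the compact set $\mathcal K_\mu$, and it is periodic by (C3). A continuous, periodic, locally injective map into a circle has a strictly monotone angle, and so is onto. This proves (iv).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
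At a positive double root, $\kappa''<0$ by Lemma~\ref{lem:roots}, and $\partial_{\Omega_2}\kappa=-1/W<0$. By Lemma~\ref{lem:roots}(i) the root is a nondegenerate fold in $\Omega_2$, whose two-root side is that of smaller $\Omega_2$. Theorem~\ref{thm:loop} gives $\Theta>0$.

Write $\kappa=\kappa_0-J/W$, where neither $\kappa_0$ nor $\mathcal J$ depends on $\Omega_2$. If two positive roots exist for some $J$, then $J>0$ by Lemma~\ref{lem:roots}(iii), so $W\kappa_0$ takes a positive value. Since $W\kappa_0$ tends to $-\infty$ and to $0$ at the two ends of $\mathcal J$, it attains a maximum $J^*>0$. For every $J>0$ we have $\kappa''<0$, and $\kappa\to-\infty$ at both ends of $\mathcal J$. The maximum of $\kappa$ has the sign of $J^*-J$. Hence $\kappa$ has two simple zeros, one double zero or no zero according as $0<J<J^*$, $J=J^*$ or $J>J^*$. Take $\Omega_2^*=\Omega_1+J^*$. For $\Omega_2$ slightly below $\Omega_2^*$ the two positive roots must be the roots $\lambda_\pm$ near the fold, and Theorem~\ref{thm:loop} applies to them.
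\end{proof}

\end{document}
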